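\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\g}{\mathfrak g}
\newcommand{\lv}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\id}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{\bf Integrable geodesic flows\\ on spherical and Grassmannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the geodesic flow of every spherical space form is Liouville integrable
with integrals polynomial in the momenta. An argument shift whose direction depends on the
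point gives the same result for every Riemannian quotient of a Grassmannian, and for every closed
locally symmetric space of nonnegative curvature and nonzero Euler characteristic.
\end{abstract}

\section{Introduction}

In \cite{Th,Mi,Br} the geodesic flows of compact symmetric spaces were shown to be
\emph{polynomially integrable}. For a $d$--dimensional manifold this means that the
energy $H$ is one of $d$ real analytic functions on the cotangent bundle which are polynomial
on the fibres, commute pairwise, and are independent on a dense open set.
For homogeneous spaces and biquotients of compact Lie groups, with the metrics induced by
bi--invariant ones, Bolsinov and Jovanovi\'c proved noncommutative integrability with polynomial
integrals and Liouville integrability with $C^\infty$ integrals (\cite{BJ1}). The polynomial form of the
Mishchenko--Fomenko conjecture (\cite{MF2,BJ2}) predicts that the commuting integrals can
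be chosen polynomial too. Many cases are known (see \cite{PS,BJ2,MP}), but the general problem is open.

Here we settle it for all spherical space forms $S^{n-1}/\Gamma$. We also settle it for all manifolds
isometrically covered by a real, complex or quaternionic Grassmannian, and for all closed locally symmetric spaces
of nonnegative curvature and nonzero Euler characteristic. We do not prove the conjecture in general.

These spaces are a natural test case because the whole difficulty lies in a finite
group. Commuting integrals on a symmetric space are built from an auxiliary choice, such as a chain of
subgroups or a regular element of the Lie algebra, and the deck group $\Gamma$ need not respect any such choice.
Lens spaces cause no trouble, and in dimension three one can use the splitting of $\mathfrak{so}(4)$
(for three--manifolds see \cite{Bu}). For general space forms of higher dimension we know of no earlier construction, even with
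real analytic integrals.

Section 2 deals with the shifts of invariants of \cite{MF1} along a possibly singular direction. We prove their
completeness on a possibly singular orbit when two centralizers intersect trivially. The method is that of Bolsinov
(\cite{Bo}); see \cite{PY} for further results on singular orbits.

In Section 3 the direction of the shift is allowed to depend on the point. It is then enough for $\Gamma$ to normalize a
suitable Levi subalgebra, instead of fixing a vector. Letting parameters depend on conserved momenta is a familiar
device, for instance from dynamical $r$--matrices (\cite{EV}). We then collect the facts on freely acting groups which produce such subalgebras.

Section 4 contains the applications. For spheres we write the integrals explicitly, with degrees at most $3n$.
For the other spaces we apply the general construction. Together with Taimanov's obstruction
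(\cite{Ta}), this decides exactly which closed spaces of constant curvature, and which closed locally symmetric spaces
of nonzero Euler characteristic, have an analytically integrable geodesic flow.

\section{Shifts of invariants}

\subsection{Pencils of skew forms}

Let $\g$ be a compact semisimple Lie algebra of rank $r$ and let $G$ be a connected group with Lie algebra $\g$.
We identify $\g$ with $\g^*$ through minus the Killing form $\langle\cdot,\cdot\rangle$. For $x\in\g$
let $\g_x$ be the centralizer of $x$, let $O_x$ be its adjoint orbit, and put
\[
A_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle .
\]
The kernel of $A_x$ is $\g_x$, and the Lie--Poisson bracket is $\{f,h\}(x)=A_x(\nabla f,\nabla h)$. The orthogonal projection of $x$ onto a subspace
$\mathfrak v$ is written $x_{\mathfrak v}$.

A commuting family of polynomials is \emph{complete at $x$} if its gradients at $x$, together with $\g_x$, span a maximal
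isotropic subspace for $A_x$. Equivalently, it contains $\frac12\dim O_x$ functions whose
restrictions to $O_x$ are independent at $x$.

For a $G$--invariant polynomial $P$ write
\[
P(x+ta)=\sum_k t^kP_k(x,a),
\]
and let $\mathcal K(x,a)\subseteq\g$ be the span of the gradients at $x$ of all the functions $P_k(\cdot,a)$.
We will use the following facts.
\begin{itemize}
\item[(1)] $\mathcal K(x,a)$ is isotropic for $A_x$, for all $x$ and $a$ (\cite{MF1}).
\item[(2)] An element $y\in\g_\C$ is regular if its centralizer has dimension $r$. The centralizer is then
spanned by the gradients of the invariant polynomials at $y$ (\cite{Ko}). The non regular elements form an algebraic subset of codimension
three (\cite{Ve}).
\item[(3)] A complex vector space with two skew forms $A,B$ is a direct sum, orthogonal for both forms, of Kronecker
blocks and Jordan blocks (\cite{Tho}). Consider the forms $A+tB$, with $t=\infty$ standing for $B$.

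On a Kronecker block, of dimension $2k+1$, all these forms have corank one. Their kernels span a subspace of dimension $k+1$,
isotropic for all of them, and the kernels with $t\ne0,\infty$ already span it.

On a Jordan block exactly one of the forms is degenerate, and its kernel is a plane. The other forms are nondegenerate
on this plane if the block has dimension two, and vanish on it otherwise.
\end{itemize}

\subsection{Levi subalgebras in general position}

A \emph{Levi subalgebra} is a subalgebra of the form $\lv=\g_a$. It has rank $r$ and is the direct sum of its centre $\z$ and
its simple ideals. An element of $\lv$ is regular in $\lv$ if its centralizer in $\lv$ has dimension $r$.

\begin{lemma}\label{generic}
Let $\lv=\g_a$ and let $x_0\in\g$ satisfy $\g_{x_0}\cap\lv=0$. Let $\Delta$ be a proper real algebraic subset of $\lv$.
Then there is $x\in O_{x_0}$ such that:
\begin{itemize}
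\item[(i)] $x+ta$ is regular in $\g_\C$ for every $t\in\C\setminus\{0\}$;
\item[(ii)] the projection of $a$ onto $\g_x$ is regular in $\g_x$;
\item[(iii)] $x_\lv$ is regular in $\lv$;
\item[(iv)] $x_\lv\notin\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=\Ad_gx_0$. It suffices to show that each condition can fail only for $g$ in a proper
real analytic subset of the connected group $G$.

Let $O'$ be the set of points of the complex orbit of $x_0$ whose centralizer meets $\lv_\C$ trivially. It is Zariski open and nonempty.
Consider
\[
\Phi:G_\C\times O'\times\C^*\to\g_\C,\qquad (h,x,t)\mapsto \Ad_h(x+ta).
\]
The image of its differential at $(e,x,t)$ contains
\[
[\g_\C,x+ta]+[\g_\C,x]=[\g_\C,a]+[\g_\C,x].
\]
The orthogonal complement of this space is the intersection of the centralizers of $a$ and $x$, which is zero.
By equivariance $\Phi$ is a submersion everywhere. Let $S$ be the set of $(x,t)\in O'\times\C^*$ such that $x+ta$ is not regular.
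Then $G_\C\times S$ is the preimage of the non regular set, so $\dim S\le\dim O'-2$ by (2).
The projection of $S$ to $O'$ thus lies in a proper algebraic subset. The real orbit is Zariski dense in the complex one, and (i) follows.

The differential at $e$ of the map $g\mapsto(\Ad_gx_0)_\lv$ has as image the projection of $[\g,x_0]$ to $\lv$.
The orthogonal complement of this image in $\lv$ is $\g_{x_0}\cap\lv=0$. So the map takes all the values in some open set, which gives (iii) and (iv).

Exchanging $x_0$ and $a$, we see that the projection of $\Ad_g^{-1}a$ onto $\g_{x_0}$ is regular for $g$ outside a proper analytic subset.
Applying $\Ad_g$ gives (ii).
\end{proof}

\begin{proposition}\label{complete}
Let $\lv=\g_a$ and let $x$ satisfy (i), (ii) and (iii). If $\mathcal S\subseteq\lv$ is maximal isotropic for the restriction of
$A_x$ to $\lv$, then $\mathcal K(x,a)+\mathcal S+\g_x$ is maximal isotropic for $A_x$.
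\end{proposition}

\begin{proof}
We complexify all spaces without changing notation, and apply (3) to $A=A_x$ and $B=A_a$. By (i), the form $A+tB$ has corank $r$ for every $t\neq0,\infty$.
Hence
\[
\g=U\oplus W_0\oplus W_\infty ,
\]
where $U$ is the sum of $r$ Kronecker blocks, and $W_0$, $W_\infty$ are the sums of the Jordan blocks on which $A$, respectively $B$, is degenerate.
By (2), the space $\mathcal K=\mathcal K(x,a)$ is the span of the kernels of $A+tB$ for $t\ne 0,\infty$. It is therefore a maximal $A$--isotropic
subspace of $U$, and it contains the kernels $U_0$ of $A|_U$ and $U_\infty$ of $B|_U$.

The kernel of the restriction of $B$ to $\ker A=\g_x$ is the centralizer in $\g_x$ of the projection of $a$. By (ii) it has dimension $r$.
Each Kronecker block contributes one to this dimension, and each block of $W_0$ of dimension greater than two
contributes two. So there are no blocks of the latter kind, and $A$ vanishes on $W_0$. In the same way (iii) shows that $B$ vanishes on $W_\infty$. Thus
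\[
\g_x=U_0\oplus W_0,\qquad \lv=U_\infty\oplus W_\infty .
\]
The form $A$ is zero on $U_\infty\subseteq\mathcal K$ and nondegenerate on $W_\infty$. It follows that
$\mathcal S=U_\infty\oplus\Lambda$, with $\Lambda$ Lagrangian in $W_\infty$. Therefore
\[
\mathcal K+\mathcal S+\g_x=\mathcal K\oplus W_0\oplus\Lambda ,
\]
and the three summands are maximal $A$--isotropic in $U$, $W_0$ and $W_\infty$ respectively.
\end{proof}

\section{Finite groups and commuting families}

\subsection{Moving the shift}

Call a Levi subalgebra \emph{small} if each of its simple ideals is isomorphic to $\mathfrak{su}(2)$. Cartan subalgebras are small.

Suppose that a finite group $\Gamma$ acts by automorphisms on a direct sum of copies of $\mathfrak{su}(2)$.
By an \emph{adapted family} we mean the choice, for each simple ideal $\id$, of a homogeneous polynomial
$f_\id$ on $\id$ which is not constant on the unit sphere, in such a way that
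\[
f_{\gamma\id}=f_\id\circ\gamma^{-1}\qquad\text{for all }\gamma\in\Gamma .
\]
Adapted families exist, with degrees at most six. Indeed the stabilizer of $\id$ acts on it through a finite subgroup of $SO(3)$.
Such a subgroup has a non radial invariant, of degree two if it is cyclic or dihedral, four if it is tetrahedral or octahedral, and six if it is icosahedral.
One makes this choice for one ideal in each $\Gamma$--orbit and transports it to the others.

\begin{theorem}\label{stable}
Let $\Gamma$ be a finite group acting on $\g$ by automorphisms and preserving a small Levi subalgebra $\lv$. Let $x_0\in\g$ satisfy
$\g_{x_0}\cap\lv=0$. Then there is a $\Gamma$--stable Poisson commutative algebra $\mathcal A$ of real polynomials on $\g$
which is complete at some point of $O_{x_0}$.
\end{theorem}

\begin{proof}
Write $\lv=\g_a$, so that $a\in\z$. Fix an adapted family for the simple ideals of $\lv$, and let $\overline\Gamma$ be the image of
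$\Gamma$ in $GL(\z)$. Let $\Delta$ consist of the $y\in\lv$ such that $y_\z$ has nontrivial stabilizer in $\overline\Gamma$,
or $y_\id$ and $\nabla f_\id(y_\id)$ are linearly dependent for some $\id$. This is a proper algebraic subset.
Take $x\in O_{x_0}$ as in Lemma \ref{generic}.

Choose a polynomial map $\psi:\z\to\z$ with $\psi(x_\z)=a$ which vanishes at the other points of the orbit $\overline\Gamma x_\z$. Then
\[
\varphi=\sum_{\gamma\in\overline\Gamma}\gamma^{-1}\circ\psi\circ\gamma
\]
is a $\Gamma$--equivariant polynomial map with $\varphi(x_\z)=a$. Let $\mathcal A$ be generated by the following functions of $y\in\g$:
\begin{itemize}
\item[(a)] the linear functions of $y_\z$, and the functions $\langle y_\id,y_\id\rangle$ and $f_\id(y_\id)$;
\item[(b)] the functions $\widehat P_k(y)=P_k(y,\varphi(y_\z))$, for all $k$ and all invariant polynomials $P$.
\end{itemize}
The group $\Gamma$ permutes the functions (a). It permutes the functions (b) as well, because $P\circ\gamma$ is again invariant and
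\[
P\big(\gamma y+t\varphi((\gamma y)_\z)\big)=(P\circ\gamma)\big(y+t\varphi(y_\z)\big).
\]

Fix $y$, put $b=\varphi(y_\z)$, and let $\mathcal S(y)$ be the span of the gradients of the functions (a). We have
$\z\subseteq\mathcal S(y)\subseteq\lv$, and $\mathcal S(y)$ is isotropic for $A_y$. By the chain rule, the gradient of $\widehat P_k$ at $y$
differs from that of $P_k(\cdot,b)$ by an element of $\z$. So the gradients of $\mathcal A$ at $y$ span
\[
\mathcal K(y,b)+\mathcal S(y).
\]
Since $b\in\z$, the functions $P_k(\cdot,b)$ are invariant under $\exp\lv$, that is, $A_y(\mathcal K(y,b),\lv)=0$.
Together with (1) this shows that the span is isotropic. Hence $\mathcal A$ is commutative.

At $y=x$ we have $b=a$, and $\mathcal S(x)$ is the sum of $\z$ and of a plane in each $\id$. As $x_\id\ne0$ for all $\id$,
it is maximal isotropic in $\lv$. Proposition \ref{complete} now gives completeness at $x$.
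\end{proof}

\subsection{Groups acting freely}

A finite group of linear isometries is \emph{fixed point free} if no element other than the identity has the eigenvalue $1$. We need the following classical results.
\begin{itemize}
\item[(4)] In a fixed point free group the abelian subgroups are cyclic and the Sylow subgroups are cyclic or generalized quaternion.
A nontrivial perfect fixed point free group is isomorphic to $SL(2,5)$ (Burnside, Zassenhaus; see \cite[Chapters 5, 6]{Wo}).
\item[(5)] If all Sylow subgroups of a finite group are cyclic, then its commutator subgroup and its abelianization are cyclic (\cite[Chapter 5]{Wo}).
\item[(6)] For $n$ even, a fixed point free subgroup of $O(n)$ is conjugate to a subgroup of $U(n/2)$ (\cite{Wo2}).
\item[(7)] A finite supersolvable group of automorphisms of $\g$ preserves a Cartan subalgebra (\cite{BS}).
\end{itemize}
The lemmas below are implicit in the classification of space forms in \cite{Wo}. We give direct proofs.

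\begin{lemma}\label{blocks}
A fixed point free group $\Gamma\subseteq U(W)$ permutes the summands of an orthogonal decomposition of $W$ into complex subspaces of dimension at most two.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. Suppose that $\Gamma$ permutes the summands of some nontrivial orthogonal decomposition. Then we apply the statement to the stabilizer
of one summand in each orbit, and transport the result by $\Gamma$. So assume that there is no such decomposition.
Then $W$ is irreducible and its restriction to every normal subgroup is isotypic. In particular every abelian normal subgroup lies in the
group $Z$ of scalars in $\Gamma$. We show that $\dim W\le2$.

Let $F^*=FE$ be the generalized Fitting subgroup of $\Gamma$. Recall that $F$ is the Fitting subgroup, that $E$ is a perfect normal subgroup commuting with $F$,
and that $F^*$ contains its own centralizer (\cite[\S31]{As}). This centralizer is therefore $Z$.

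The cyclic Sylow subgroups of $F$ lie in $Z$. A generalized quaternion group of order at least $16$ has a characteristic cyclic
subgroup which is not central. Hence $F=Z$ or $F=ZQ_8$, with $Q_8$ normal in $\Gamma$. By (4), $E$ is trivial or $SL(2,5)$.
The groups $Q_8$ and $SL(2,5)$ cannot both occur. Otherwise two elements of order four, one from each, would commute and so generate the same cyclic group, which would then be central in $Q_8$.
If $F^*=Z$, then $\Gamma=Z$ and $\dim W=1$. In the remaining case $F^*=ZQ$, where $Q$ is a normal subgroup isomorphic to $Q_8$ or to $SL(2,5)$.

The irreducible fixed point free representations of $Q$ have dimension two. For $SL(2,5)$ this holds because the other faithful irreducible
representations are the third and fifth symmetric powers of $\C^2$, in which an element of order three has the eigenvalue $1$.
Thus $W=\C^2\otimes V$, with $Q$ acting on the first factor. Each $\gamma\in\Gamma$ normalizes the span $\operatorname{End}(\C^2)\otimes 1$ of $Q$,
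and so has the form $\gamma_1\otimes\gamma_2$ with unitary factors.

The homomorphism $\gamma\mapsto[\gamma_1]\in PU(2)=SO(3)$ has kernel $Z$. Its image normalizes the image of $Q$, which is a Klein four--group or $A_5$.
Their normalizers in $SO(3)$ are $S_4$ and $A_5$, so $\Gamma/F^*$ embeds in $S_3$.

The homomorphism $\gamma\mapsto[\gamma_2]\in PU(V)$ factors through $\Gamma/F^*$.
If its image were nontrivial it would have a nontrivial cyclic normal subgroup $\langle[u]\rangle$. Then $\Gamma$ would permute the eigenspaces of $1\otimes u$,
against our assumption. So all the $\gamma_2$ are scalars, and $\dim V=1$ by irreducibility.
\end{proof}

\begin{lemma}\label{super}
Let $\Gamma$ have a subgroup $\Gamma'$ of index at most two which is a fixed point free subgroup of $O(n)$, with $n\equiv2\pmod 4$. Then $\Gamma$ is supersolvable.
\end{lemma}

\begin{proof}
A subgroup $Q_8\subseteq\Gamma'$ would make $\R^n$ a quaternionic vector space, which is impossible. By (4) all Sylow subgroups of $\Gamma'$ are cyclic. By (5),
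$1\subseteq[\Gamma',\Gamma']\subseteq\Gamma'\subseteq\Gamma$ is a chain of normal subgroups of $\Gamma$ with cyclic quotients.
\end{proof}

\begin{lemma}\label{two}
Let $M$ be a compact simply connected symmetric space with $\chi(M)\ne0$. A finite group of isometries acting freely on $M$ is a $2$--group.
\end{lemma}

\begin{proof}
We show that an isometry $\gamma$ of odd prime order $\ell$ has a fixed point. It permutes the irreducible factors of $M$ in cycles of length $1$ or $\ell$.
In the product over a cycle of length $\ell$ it fixes the points $(m,\gamma m,\dots,\gamma^{\ell-1}m)$. So we may assume that $M$ is irreducible.

Write $M=G/K$, where $G$ is the connected isometry group; $K$ is connected. As $\chi(M)\neq0$, the group $K$ has maximal rank. Hence $G$ is simple with trivial centre,
and contains the geodesic symmetries $s_m$. The map $m\mapsto s_m$ is a covering of a conjugacy class $C$ of $G$. Its fibre over the symmetry $s$ at the base point is $Z_G(s)/K$.

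Taking lifts to the universal cover $\tilde G$, we get a homomorphism $g\mapsto[\tilde g,\tilde s]$ from $Z_G(s)$ to the centre of $\tilde G$.
Its kernel is $K$, since centralizers of elements of $\tilde G$ are connected. Its image has exponent at most two, since $\tilde s^2$ is central.
So the degree of the covering is a power of two. It is then enough to show that the automorphism $\alpha$ of $G$ induced by $\gamma$ fixes a point of $C$.

Now $\alpha$ preserves a maximal torus $T$ and a Weyl chamber, so it acts on $T$ by a symmetry of the Dynkin diagram of odd order. If this symmetry is trivial,
every point of $C\cap T$ is fixed. Otherwise $G$ is of type $D_4$ and $\ell=3$. The points of the closed fundamental alcove whose exponential lies in $C$
form one orbit of the centre of $\tilde G$, so there are $1$, $2$ or $4$ of them. They are permuted by $\alpha$, which therefore fixes one.
\end{proof}

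\section{Space forms}

\subsection{General quotients}

Let $M=G/K$ be a compact simply connected symmetric space of dimension $d$, where $G$ is the connected isometry group, and let $\g=\mathfrak k\oplus\p$ be the Cartan decomposition.
Then $T^*M=G\times_K\p$, and the moment map is $\mu[g,x]=\Ad_gx$. It is linear on the fibres and equivariant for the full isometry group,
which acts on $\g$ by automorphisms.

\begin{proposition}\label{descent}
Let $\Gamma$ be a finite group of isometries acting freely on $M$. Suppose that $\Gamma$ preserves a small Levi subalgebra $\lv$, and that
$\g_x\cap\lv=0$ for some $x\in\Ad_G\p$. Then the geodesic flow of $M/\Gamma$ is polynomially integrable. The hypothesis holds whenever $\Gamma$ is supersolvable.
\end{proposition}

\begin{proof}
Let $\mathcal J\simeq\R[\p]^K$ be the algebra of $G$--invariant functions on $T^*M$ which are polynomial on the fibres. It is $\Gamma$--stable, contains $H$,
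and commutes with the functions of $\mu$. It is also commutative. Indeed, a geodesic symmetry composed with multiplication by $-1$ on the fibres reverses the Poisson bracket and fixes each element of $\mathcal J$.

Let $s$ be the rank of $M$. For $x$ in a dense open subset of $\p$, the $K$--invariant polynomials have $s$ independent differentials at $x$, and $\dim O_x=2(d-s)$ (see \cite{He}).
The condition $\g_x\cap\lv=0$ is open, so the orbit $O$ of one such $x$ contains a point satisfying it. Let $\mathcal A$ be given by Theorem \ref{stable} for this orbit.
Let $\mathcal C$ be the algebra generated by $\mathcal J$ and $\mu^*\mathcal A$. It is commutative and $\Gamma$--stable.

The map $\mu$ restricts to a submersion of the $G$--orbit of $[e,x]$ onto $O$. Hence, at a suitable point of this $G$--orbit, $d-s$ functions of $\mu^*\mathcal A$ have independent
restrictions to it. The functions of $\mathcal J$ are constant on the $G$--orbit, and $s$ of them are independent at each of its points.
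So $\mathcal C$ contains $d$ functions which are independent at one point, and by analyticity on a dense open set.

We now pass to invariants. Let $h_1=H,h_2,\dots,h_e$ be a largest set of generically independent elements of $\mathcal C^\Gamma$ containing $H$. Near a point where they are independent,
all the elements of $\mathcal C^\Gamma$ are constant on the connected level sets of $(h_1,\dots,h_e)$. Each $f\in\mathcal C$ is a root of the monic polynomial $\prod_\gamma(X-\gamma f)$, whose coefficients are in
$\mathcal C^\Gamma$. Thus $f$ is constant on these level sets too. It follows that $e\ge d$, and $e=d$ by commutativity. The $h_i$ descend to $T^*(M/\Gamma)$.

If $\Gamma$ is supersolvable, it preserves a Cartan subalgebra $\mathfrak t$ by (7). Choose $x\in\p$ with a nonzero component in each simple ideal of $\g$.
The torus $\exp\mathfrak t$ acts on the connected manifold $O_x$ with finite kernel. The principal isotropy group of a torus action is its kernel, so
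$\g_y\cap\mathfrak t=0$ for generic $y\in O_x$.
\end{proof}

\subsection{Spheres}

On spheres the idea of Theorem \ref{stable} can be carried out explicitly. The role of the shifts is played by the quadratic integrals of Gaudin type (\cite{Ga}; for spheres see \cite{SV}).
Even dimensional spheres are covered by Proposition \ref{descent}, since then $|\Gamma|\le2$. So let $n\ge4$ be even and let $\Gamma\subseteq O(n)$ be fixed point free.

By (6) and Lemma \ref{blocks}, $\Gamma$ permutes the summands of an orthogonal decomposition
\[
\R^n=W_1\oplus\dots\oplus W_m,\qquad\dim_\R W_i\in\{2,4\}.
\]
Write $T^*S^{n-1}=\{(q,p):|q|=1,\ q\cdot p=0\}$, with moment map $q\wedge p\in\wedge^2\R^n=\mathfrak{so}(n)$. Let $q_i,p_i$ be the components in $W_i$, and put
$\rho_i=|q_i|^2$ and $\sigma_i=q_i\cdot p_i$. The squared norms of the blocks of $q\wedge p$ are
\[
C_i=|q_i\wedge p_i|^2,\qquad C_{ij}=\rho_i|p_j|^2+\rho_j|p_i|^2-2\sigma_i\sigma_j\quad(i\ne j).
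\]
For each four dimensional $W_i$, the algebra $\mathfrak{so}(W_i)$ has two ideals isomorphic to $\mathfrak{su}(2)$. Fix an adapted family of degree at most six for all these ideals,
and regard $f_\id$ as a function on $T^*S^{n-1}$ by evaluating it on $(q\wedge p)_\id$.

\begin{theorem}\label{spheres}
The geodesic flow of every spherical space form is polynomially integrable. For $n\geq4$ even, the following $n-1$ functions on $T^*(S^{n-1}/\Gamma)$ are independent commuting integrals:
\begin{align*}
F_k&=\sum_{i<j}\frac{C_i^k-C_j^k}{C_i-C_j}\,C_{ij}, && 1\le k\le m-1,\\
N_k&=\sum_i C_i^k, && 1\le k\le m,\\
R_{\omega,k}&=\sum_{\id\in\omega}f_\id^k, && 1\le k\le|\omega|,
\end{align*}
where $\omega$ runs over the $\Gamma$--orbits of ideals. They are homogeneous polynomials in the momenta of degree at most $3n$.
\end{theorem}

\begin{proof}
The functions are $\Gamma$--invariant, because $\Gamma$ permutes the $C_i$, the $C_{ij}$ and the $f_\id$ compatibly.
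Their number is $m-1+\sum_i(\dim W_i-1)=n-1$. There are at most $n/2$ ideals, which gives the bound on the degrees.
Moreover $2H=N_1+F_1$, with $F_1=0$ if $m=1$.

Call the $C_i$ and the $f_\id$ block functions. They commute with each other. They also commute with every $C_{ij}$, since $C_{ij}$ is invariant under $\prod_lSO(W_l)$.
The function $C_i+C_j+C_{ij}$ is a Casimir of $\mathfrak{so}(W_i\oplus W_j)$. For distinct indices $i,j,l,l'$, the functions $C_{il}+C_{jl}$ and $C_{ll'}$ are invariant under $SO(W_i\oplus W_j)$. Hence
\[
\{C_{ij},C_{il}+C_{jl}\}=0,\qquad\{C_{ij},C_{ll'}\}=0 .
\]
These are the infinitesimal braid relations. They imply that, for distinct constants $a_1,\dots,a_m$, the Gaudin sums
\[
G_i=\sum_{j\ne i}\frac{C_{ij}}{a_i-a_j}
\]
commute with each other. Now $F_k$ is obtained from $\sum_ia_i^kG_i$ by the substitution $a_i=C_i$. At a point where the $C_i$ take distinct values $a_i$ we therefore have
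\begin{equation}\label{frozen}
dF_k\equiv\sum_ia_i^k\,dG_i\pmod{dC_1,\dots,dC_m}.\tag{$*$}
\end{equation}
Such points are dense. So the $F_k$ commute with each other and with the block functions.

We turn to independence. Any nonzero decomposable bivectors in the spaces $\wedge^2W_i$ can be written as $q_i\wedge p_i$ with $\rho_i=1/m$ and $\sigma_i=0$, so they arise from a point of $T^*S^{n-1}$.
For $\dim W_i=4$ these bivectors are the ones whose two components have the same nonzero norm. They form a copy of $\R_+\times S^2\times S^2$, on which $C_i$ and the two $f_\id$
are generically independent. By Sard's theorem and analyticity, the block functions are independent on a dense open subset of $T^*S^{n-1}$.

Take a point at which all $\rho_i$ are positive and the values $a_i$ of the $C_i$ are distinct. Adding to each $p_i$ a multiple of $q_i$ does not change these values,
so we may assume that
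\[
\sigma_i=\rho_i(a_i-c),\qquad c=\sum_j\rho_ja_j .
\]
The constraint $\sum\sigma_i=0$ still holds. The flow of $C_{ij}$ keeps $\rho_l$ constant for $l\neq i,j$, and at our point it gives
\[
\dot\rho_i=-\dot\rho_j=4(\rho_j\sigma_i-\rho_i\sigma_j)=4\rho_i\rho_j(a_i-a_j).
\]
So the matrix of the derivatives of the $\rho_j$ along the flows of the $G_i$ has off--diagonal entries $-4\rho_i\rho_j$ and zero row sums.
It is the Laplacian of a complete graph with positive weights, and has rank $m-1$.

The flows of the block functions preserve every $\rho_j$. Using (\ref{frozen}), the identity $\sum_iG_i=0$ and the Vandermonde determinant, we conclude that
$dF_1,\dots,dF_{m-1}$ are independent modulo the differentials of the block functions. The rank condition which gives this is analytic, so it holds on a dense open set.
Finally, replacing independent functions by their power sums preserves generic independence.
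\end{proof}

\noindent\emph{Remarks}
\begin{enumerate}
\item If all the $W_i$ are planes there are no functions $R_{\omega,k}$, and the system is invariant under the whole group $O(2)\wr S_m$.
\item Quadratic integrals do not suffice in general. On a round sphere every polynomial integral is a polynomial of the same degree in $q\wedge p$ (\cite{Tak}).
For the Poincar\'e homology sphere, $\Gamma$ acts as the icosahedral group on one ideal of $\mathfrak{so}(4)$ and trivially on the other. The two components of $q\wedge p$ have the same norm, so all
integrals of degree at most five are functions of the second component. At most two of these are independent and commute. Thus degree six is needed.
\end{enumerate}

\subsection{Grassmannians and other symmetric spaces}

Let $\widetilde{Gr}_k(\R^n)$ be the Grassmannian of oriented $k$--planes. Its Euler characteristic vanishes exactly when $k$ and $n-k$ are odd.
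In that case its isometry group is $O(n)$ if $n\ne2k$, and contains $O(n)$ with index two if $n=2k$. The isometry group of $SU(3)/SO(3)$ contains $SU(3)$ with index two.
By Cartan's classification, these two kinds of spaces are the only irreducible ones with $\rk G-\rk K=1$ (see \cite[Chapters 8, 9]{Wo}).

\begin{theorem}\label{main}
Let $M=G/K$ be a compact simply connected symmetric space. Assume either that $\chi(M)\ne0$, or that $M$ is irreducible and $\rk G-\rk K=1$.
Then, for every finite group $\Gamma$ of isometries acting freely on $M$, the geodesic flow of $M/\Gamma$ is polynomially integrable.
This applies in particular to the complex and quaternionic Grassmannians and to all $\widetilde{Gr}_k(\R^n)$, $n\ge3$.
\end{theorem}

\begin{proof}
If $\chi(M)\ne0$, then $\Gamma$ is a $2$--group by Lemma \ref{two}. It is thus supersolvable, and Proposition \ref{descent} applies.

Let $M=SU(3)/SO(3)$. An element of $SU(3)$ with the eigenvalue $1$ is conjugate to an element of $SO(3)$, and so has a fixed point in $M$. Hence $\Gamma\cap SU(3)$ is
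fixed point free on $\C^3=\R^6$. We conclude by Lemma \ref{super} and Proposition \ref{descent}.

There remains $M=\widetilde{Gr}_k(\R^n)$ with $k$ odd and $n$ even. By Theorem \ref{spheres} we may assume that $n\ge6$.
Suppose that $g\in O(n)$ fixes a unit vector $e$. The odd dimensional space $e^\perp$ splits into an invariant line and $(n-2)/2$ planes on which $g$ is a rotation.
The sum of $\R e$ and $(k-1)/2$ of these planes is a $k$--plane preserved by $g$ together with its orientation. Therefore $\Gamma\cap O(n)$ is fixed point free.
If $n=2k$, then $n\equiv2\pmod4$, and we conclude again by Lemma \ref{super} and Proposition \ref{descent}.

If $n\ne2k$, then $\Gamma\subseteq O(n)$. By (6) and Lemma \ref{blocks}, $\Gamma$ commutes with an orthogonal complex structure $J$ and permutes the summands of an orthogonal
decomposition $\R^n=W_1\oplus\dots\oplus W_m$ into complex subspaces of dimension at most two. Here $m\ge2$, as $n\ge6$. The subalgebra
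\[
\lv=\mathfrak u(W_1)\oplus\dots\oplus\mathfrak u(W_m)\subseteq\mathfrak{so}(n)
\]
is the centralizer of $\bigoplus_ic_iJ|_{W_i}$, for distinct positive numbers $c_i$. It is thus a small Levi subalgebra preserved by $\Gamma$.

The set $\Ad_G\p$ contains $x=u\wedge v$ for every orthonormal pair $u,v$. Choose the pair so that the components $u_i,v_i$ span $W_i$ over $\C$ for each $i$, and
$u_1\cdot v_1\ne0$. This is possible because each of these conditions defines the complement of a proper analytic subset of the connected manifold of orthonormal pairs. For the last one, test it on
$u,v=(w_1\pm w_2)/\sqrt2$ with unit vectors $w_i\in W_i$.

Let $\xi\in\lv$ commute with $x$. Then $\xi$ preserves the plane of $u$ and $v$, so $\xi u=cv$ and $\xi v=-cu$ for some $c\in\R$. Projecting to $W_1$ we get
\[
c\,v_1\cdot u_1=\xi u_1\cdot u_1=0 .
\]
Hence $c=0$, and $\xi$ kills all the $u_i$ and $v_i$. Being complex linear, $\xi$ is zero. So $\g_x\cap\lv=0$, and Proposition \ref{descent} applies.
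\end{proof}

\begin{theorem}
Let $N$ be a closed connected locally symmetric space which has constant curvature or nonzero Euler characteristic. The following are equivalent:
\begin{enumerate}
\item the geodesic flow of $N$ is polynomially integrable;
\item it is Liouville integrable with real analytic integrals;
\item the sectional curvature of $N$ is nonnegative.
\end{enumerate}
\end{theorem}

\begin{proof}
The first condition implies the second. By Taimanov's theorem (\cite{Ta}), the second implies that $\pi_1(N)$ has an abelian subgroup of finite index.
The universal cover then has polynomial volume growth, so it has no factor of noncompact type. This gives the third condition.

Assume the third condition. If $N$ is flat, the polynomials in the momenta which are invariant under the finite holonomy group provide the integrals. If the curvature is a positive constant we use Theorem \ref{spheres}.
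If $\chi(N)\ne0$, the universal cover has no Euclidean factor, by the Chern--Gauss--Bonnet formula. It is therefore compact, with nonzero Euler characteristic, and Theorem \ref{main} applies.
\end{proof}

\noindent\emph{Remarks}
\begin{enumerate}
\item The rank hypothesis in Theorem \ref{main} serves only to control $\Gamma$. Proposition \ref{descent} has no such restriction.
\item For $\rk G-\rk K\ge2$ there are deck groups to which the method does not apply. The Valentiner group acts freely on $SU(3)$ by left translations and irreducibly on $\mathfrak{su}(3)$,
so it preserves no small Levi subalgebra. We do not know whether the geodesic flow of this quotient is polynomially integrable.
\end{enumerate}

\end{document}
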